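\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Lp}{\mathsf L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The half-plane area law via heat kernels]{The area law for the Landau Hamiltonian on the half-plane via heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entanglement entropy, area law, Landau Hamiltonian, heat semigroup}

\begin{abstract}
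Pfeiffer and Spitzer recently established a strict area law for all R\'enyi entanglement entropies of the Landau Hamiltonian on the half-plane, with the Fermi energy between the first two Landau levels. We give a short proof of their theorem, in which the half-plane Hamiltonian is never diagonalized. Its Fermi projection is compared with that of the full plane by evaluating the heat semigroup at two times. We also show that the area-law bound is uniform down to arbitrarily small regions if and only if the R\'enyi index is at least $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

A ground state of free fermions is determined by the Fermi projection of the one-particle Hamiltonian. Its entanglement entropy (EE) in a dilated region $L\Lambda\subset\R^d$ depends on how fast the kernel of this projection decays. For the Laplace operator the decay is slow and the EE grows like $L^{d-1}\ln L$, see \cite{GK,LSS14}. In a regime of Anderson localization the logarithm is absent, see \cite{EPS} and the survey \cite{PSh}, and one speaks of a strict area law. The Landau Hamiltonian on the plane also obeys a strict area law, with a coefficient established in \cite{CE,LSS20}.

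On a half-plane, edge states fill the gaps between the Landau levels and the spectrum becomes absolutely continuous \cite{BP}. The entanglement carried by such states was studied in the physics literature \cite{ES,RBW}. Pfeiffer and Spitzer \cite{PS} proved that the strict area law survives. They decompose the Hamiltonian into harmonic oscillators on the half-line, whose ground states are parabolic cylinder functions. Asymptotics of these functions and of their zeros then show that the Fermi projections of the half-plane and of the plane are close far from the edge. An inequality of Sobolev \cite{Sob} for non-smooth functions of operators carries this over to the entropies.

We show that none of these tools is needed. The two heat semigroups are close far from the edge because a Brownian path rarely gets there; this is Kac's principle of not feeling the boundary \cite{Kac}. Related comparisons for smooth functions of magnetic Hamiltonians are known from the bulk--edge correspondence \cite{KSB,CMT}. The Fermi projection, however, is a discontinuous function of the half-plane Hamiltonian, with the jump inside the spectrum. Our main observation is that the elementary identity \eqref{two times} handles this jump, using only the spectral gap on the \emph{full} plane.

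\medskip

\textbf{Notation:} We write $G\coloneqq(0,\infty)\times\R$ for the half-plane and $\chi_a$ for the indicator function of $\{x\in\R^2:x_1>a\}$. A \emph{cell} is a square $Q_{a,b}\coloneqq[a,a+1]\times[b,b+1]$ with $a\in\N=\{0,1,\ldots\}$ and $b\in\Z$. The symbol $|\cdot|$ denotes the area of a set and the length (one-dimensional Hausdorff measure) of a boundary. Positive constants $C,c$ depend only on the parameters $\mu,\alpha,p$ introduced below, while $C_\Lambda$ may also depend on $\Lambda$.

The operator norm is $\|\cdot\|$. The Schatten (quasi-)norm $\|X\|_p$, $p>0$, is the $\ell^p$-norm of the singular values of $X$, and it decreases in $p$. We use H\"older's inequality $\|XY\|_r\le\|X\|_p\|Y\|_q$ for $1/r=1/p+1/q$, and
\begin{equation}\label{Schatten}
\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p\,,\qquad \|X\|_p^p\le\|X\|^{p/2}\,\|X\|_{p/2}^{p/2}\,,\qquad 0<p\le1\,,
\end{equation}
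see \cite[Chapter 11]{BS}.

\section{Introduction}

Let $H$ on $\Lp^2(\R^2)$ and $H^+$ on $\Lp^2(G)$ be the Friedrichs extensions of
\[
-\partial_1^2+(-\ii\partial_2-x_1)^2
\]
from $\mathsf C_{\rm c}^\infty(\R^2)$ and $\mathsf C_{\rm c}^\infty(G)$, respectively. Thus $H^+$ carries the Dirichlet condition on the edge $\{0\}\times\R$. Bounded functions of $H^+$ are extended by zero to operators on $\Lp^2(\R^2)$. A superscript $(+)$ indicates that a statement holds for both Hamiltonians.

Fix a Fermi energy $\mu\in(1,3)$ and put $P^{(+)}\coloneqq1(H^{(+)}\le\mu)$. The spectrum of $H$ is $\{1,3,5,\ldots\}$. So $P$ projects onto the lowest Landau level and has the classical kernel
\begin{equation}\label{kernel}
P(x,y)=\frac1{2\pi}\exp\Big(-\tfrac14|x-y|^2+\tfrac{\ii}2(x_1+y_1)(x_2-y_2)\Big)\,.
\end{equation}
For $\alpha>0$ and a bounded open set $\Omega$, the R\'enyi entanglement entropies are
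\[
S^{(+)}_\alpha(\Omega)\coloneqq\tr h_\alpha\big(1_\Omega P^{(+)}1_\Omega\big)\,,\qquad h_\alpha(t)\coloneqq\frac{\ln\big(t^\alpha+(1-t)^\alpha\big)}{1-\alpha}\,,\quad t\in[0,1]\,,
\]
with $h_1(t)\coloneqq-t\ln t-(1-t)\ln(1-t)$. The coefficient in the area law is
\[
\mathsf M_0(h_\alpha)\coloneqq\int_\R\frac{\dd\xi}{2\pi}\,h_\alpha\big(\lambda(\xi)\big)\,,\qquad\lambda(\xi)\coloneqq\pi^{-1/2}\int_\xi^\infty\dd t\,\e^{-t^2}\,.
\]

For open $\Omega\subset G$ let $\partial^+\Omega\coloneqq G\cap\partial\Omega$. A \emph{bounded $\mathsf C^3$-smooth region} $\Lambda\subset G$ is a finite union of bounded domains with pairwise disjoint closures in $G$, such that $\partial^+\Lambda$ consists of finitely many disjoint simple $\mathsf C^3$-curves. These curves may be closed or may run into the edge, and we denote their number by $J$.

We prove the theorem of Pfeiffer and Spitzer \cite[Theorem 2.1]{PS} in the following form.

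\begin{thm}\label{main}
Let $\mu\in(1,3)$ and $\alpha>0$. There is a constant $C$, depending only on $\mu$ and $\alpha$, such that every bounded $\mathsf C^3$-smooth region $\Lambda\subset G$ satisfies
\begin{equation}\label{bound}
S_\alpha^+(L\Lambda)\le CL|\partial^+\Lambda|
\end{equation}
for all $L\ge J/|\partial^+\Lambda|$, and even for all $L>0$ if $\alpha\ge1/2$. If $\Lambda$ has positive distance from the edge, then
\begin{equation}\label{asymptotics}
S_\alpha^+(L\Lambda)=L|\partial\Lambda|\,\mathsf M_0(h_\alpha)+o(L)\quad\text{as }L\to\infty\,.
\end{equation}
\end{thm}

\begin{remarks}
\begin{enumerate}
\item[(i)] The statement in \cite{PS} concerns large $L$ but specifies no range. For $\alpha<1/2$ it has to be read with a threshold depending on $\Lambda$: otherwise it is false, by Proposition \ref{counter}. For all $\alpha>0$ and all $L>0$ we obtain $S_\alpha^+(L\Lambda)\le C(L|\partial^+\Lambda|+J)$.
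\item[(ii)] As in \cite{PS}, we derive \eqref{asymptotics} from the full-plane formula \cite{CE,LSS20}
\begin{equation}\label{plane}
S_\alpha(L\Lambda)=L|\partial\Lambda|\,\mathsf M_0(h_\alpha)+o(L)\,,
\end{equation}
valid for all $\alpha>0$ and all bounded regions $\Lambda\subset\R^2$ with $\mathsf C^3$-boundary. To keep the paper self-contained, we give a short proof of \eqref{plane} in Appendix \ref{app}. The bound \eqref{bound} does not depend on it.
\end{enumerate}
\end{remarks}

The proof runs as follows. Section \ref{sec heat} extracts two heat-kernel bounds from the Feynman--Kac--It\^o formula. In Section \ref{sec estimates}, one of them shows that $\|\chi_a(P^+-P)\|$ is exponentially small in $a$, and the other bounds the Schatten norms of $P^{(+)}$ on a cell. We interpolate between these two estimates and sum over cells, a scheme that we take from \cite[Section 6]{PS}. In Section \ref{sec proof}, this gives \eqref{bound} directly, and \eqref{asymptotics} follows by comparing eigenvalues one by one.

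\section{Heat semigroups}\label{sec heat}

Let $W$ be Brownian motion in $\R^2$ with generator $\Delta$, started at $x$ under $\mathbb P_x$, and let $\tau\coloneqq\inf\{s\ge0:W_s\notin G\}$. The Feynman--Kac--It\^o formula \cite[Proposition 2.9]{BHL} states that for $t>0$, $u\in\Lp^2(\R^2)$ and almost every $x$,
\begin{equation}\label{FKI}
(\e^{-tH}u)(x)=\mathbb E_x\big[\e^{\ii\theta_t}u(W_t)\big]\,,\qquad(\e^{-tH^+}u)(x)=\mathbb E_x\big[\e^{\ii\theta_t}1_{\{\tau>t\}}u(W_t)\big]\,.
\end{equation}
The phase $\theta_t$ is a stochastic line integral of the vector potential. We only need that it is real and the same in both formulas.

\begin{lemma}\label{heat}
Let $t>0$ and $a\ge0$. The operators $\e^{-tH^{(+)}}$ have integral kernels bounded in modulus by $(4\pi t)^{-1}\e^{-|x-y|^2/(4t)}$, and
\begin{equation}\label{not feeling}
\big\|\chi_a\big(\e^{-tH}-\e^{-tH^+}\big)\big\|\le\e^{-a^2/(8t)}\,.
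\end{equation}
\end{lemma}

\begin{proof}
The first claim, the diamagnetic inequality, follows from \eqref{FKI} by conditioning on $W_t$. For $x_1>a$, the reflection principle gives $\mathbb P_x(\tau\le t)=\operatorname{erfc}(x_1/\sqrt{4t})\le\e^{-a^2/(4t)}$. By \eqref{FKI} and the Cauchy--Schwarz inequality,
\[
\big|(\e^{-tH}u-\e^{-tH^+}u)(x)\big|^2\le\mathbb P_x(\tau\le t)\,\mathbb E_x|u(W_t)|^2\le\e^{-a^2/(4t)}\big(\e^{t\Delta}|u|^2\big)(x)\,.
\]
Now integrate over $\{x_1>a\}$ and use that $\e^{t\Delta}$ preserves integrals.
\end{proof}

\section{Local and global estimates on the Fermi projections}\label{sec estimates}

The first proposition replaces the whole analysis of the edge eigenfunctions.

\begin{prop}\label{compare}
Let $\delta\coloneqq\min\{\mu-1,3-\mu\}$. For all $a\ge0$,
\[
\|\chi_a(P^+-P)\|\le7\,\e^{-\delta a/10}\,.
\]
\end{prop}

\begin{proof}
The case $a=0$ is trivial, so let $a>0$. Put $U^{(+)}_s\coloneqq\e^{-s(H^{(+)}-1)}$. The spectral gap of $H$ gives $\|U_s-P\|=\e^{-2s}$. With \eqref{not feeling} we obtain
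\begin{equation}\label{plateau}
\|\chi_a(U_s^+-P)\|\le\e^{s-a^2/(8s)}+\e^{-2s}\le2\e^{-2s}\qquad\text{for }0<s\le a/5\,.
\end{equation}
Take $t\coloneqq a/10$. Then \eqref{plateau} applies to $s=t$ and to $s=2t$, so $\|\chi_a(U_t^+-U_{2t}^+)\|\le4\e^{-2t}$. By the functional calculus,
\begin{equation}\label{two times}
P^+-U_t^+=(U_t^+-U_{2t}^+)\,\e^{t(H^+-1)}P^+-U_t^+(1-P^+)\,,
\end{equation}
where $\|\e^{t(H^+-1)}P^+\|\le\e^{(\mu-1)t}$ and $\|U_t^+(1-P^+)\|\le\e^{-(\mu-1)t}$. Multiply \eqref{two times} from the left by $\chi_a$ and use \eqref{plateau} once more. This yields
\[
\|\chi_a(P^+-P)\|\le4\e^{-(3-\mu)t}+\e^{-(\mu-1)t}+2\e^{-2t}\le7\e^{-\delta t}\,.\qedhere
\]
\end{proof}

The second proposition is a version of \cite[Proposition 6.2]{PS}, and as there we insert a heat operator. Factorizing it into weighted Hilbert--Schmidt operators is a classical device, cf.\ \cite[Section B.9]{Sim}.

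\begin{prop}\label{local}
For every $p>0$ and every measurable subset $E$ of a cell,
\[
\|1_EP^{(+)}\|_p\le C|E|^{1/2}\,.
\]
\end{prop}

\begin{proof}
Let $T\coloneqq\e^{-H^{(+)}}$ and $w(x)\coloneqq\e^{|x-z|}$, where $z$ is the centre of the cell. Choose an integer $m\ge1$ with $2/(m+1)\le p$ and put
\[
K_0\coloneqq1_ETw^m\,,\qquad K_j\coloneqq w^{-j}Tw^{j-1}\,,\quad1\le j\le m\,.
\]
Let $g(x)\coloneqq\e^{m|x|-|x|^2/4}$. By Lemma \ref{heat} and $w(y)\le\e^{|x-y|}w(x)$, the kernels of $K_0$ and $K_j$ are bounded in modulus by $\e^m1_E(x)g(x-y)$ and $w(x)^{-1}g(x-y)$, respectively. Hence $\|K_0\|_2\le C|E|^{1/2}$ and $\|K_j\|_2\le C$. The weights cancel in the product $K_0K_m\cdots K_1=1_ET^{m+1}$, so H\"older's inequality gives
\[
\|1_EP^{(+)}\|_p\le\|1_ET^{m+1}\|_{2/(m+1)}\,\big\|\e^{(m+1)H^{(+)}}P^{(+)}\big\|\le C|E|^{1/2}\,\e^{(m+1)\mu}\,.\qedhere
\]
\end{proof}

For a bounded open set $\Omega\subset G$, let $B(\Omega)\coloneqq1_\Omega P^+1_{G\setminus\Omega}$ and let $N(\Omega)$ be the number of cells that meet $\partial^+\Omega$.

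\begin{cl}\label{global}
For $p\in(0,1]$ and every bounded open set $\Omega\subset G$ we have $\|B(\Omega)\|_p^p\le CN(\Omega)$.
\end{cl}

\begin{proof}
Let $Q=Q_{a,b}$ be a cell that meets $\Omega$, and put $d_Q\coloneqq\dist(Q,\partial^+\Omega)$. Since $G$ is convex, the sets $Q\cap\Omega$ and $G\setminus\Omega$ are at least $d_Q$ apart. By \eqref{kernel}, the Hilbert--Schmidt norm of $1_{Q\cap\Omega}P1_{G\setminus\Omega}$ is therefore at most $\e^{-d_Q^2/4}$. Propositions \ref{compare} and \ref{local} now give
\[
\|1_QB(\Omega)\|\le7\e^{-\delta a/10}+\e^{-d_Q^2/4}\,,\qquad\|1_QB(\Omega)\|_{p/2}\le C\,.
\]
By the two inequalities in \eqref{Schatten},
\[
\|B(\Omega)\|_p^p\le C\sum_{Q=Q_{a,b}\text{ meets }\Omega}\big(\e^{-ca}+\e^{-cd_Q^2}\big)\,.
\]
Moving to the right from a point of $\Omega$, one hits $\partial^+\Omega$. So at most $N(\Omega)$ values of $b$ occur, and the terms $\e^{-ca}$ add up to at most $CN(\Omega)$. Moreover,
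\[
\sum_Q\e^{-cd_Q^2}\le\sum_{Q'\text{ meets }\partial^+\Omega}\ \sum_Q\e^{-c\dist(Q,Q')^2}\le CN(\Omega)\,.\qedhere
\]
\end{proof}

The next corollary is needed only to extend \eqref{bound} to small $L$ when $\alpha\ge1/2$. Its proof uses the familiar approximation of a set of finite perimeter by a union of squares.

\begin{cl}\label{trace norm}
For every bounded open set $\Omega\subset G$ we have $\|B(\Omega)\|_1\le C|\partial^+\Omega|$.
\end{cl}

\begin{proof}
For an open axis-parallel rectangle $R\subset G$ with side lengths in $[1,3]$, put $\ell(R)\coloneqq|R\cap\partial^+\Omega|$. We have the relative isoperimetric inequality
\begin{equation}\label{iso}
\min\big\{|R\cap\Omega|,|R\setminus\Omega|\big\}\le9\,\ell(R)^2\,.
\end{equation}
This is trivial if $\ell(R)\ge1$. Otherwise, the projections $Y_1,Y_2$ of $R\cap\partial^+\Omega$ onto the axes have measure at most $\ell(R)<1$. Then $R\setminus(Y_1\times Y_2)$ is connected and misses $\partial^+\Omega$, so one of the two sets in \eqref{iso} lies in $Y_1\times Y_2$.

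Call a cell $Q$ \emph{full} if $|Q\cap\Omega|>1/2$, and let $\Omega'$ be the interior of the union of the full cells. If a cell $Q$ meets $\partial^+\Omega'$, then it meets both a full cell and one that is not full. Let $R_Q$ be the interior of the union of all cells meeting $Q$. Then \eqref{iso} gives $9\,\ell(R_Q)^2\ge1/2$. No point lies in more than nine of the $R_Q$, so $N(\Omega')\le C|\partial^+\Omega|$.

On each cell $Q$ we have $1_\Omega-1_{\Omega'}=\pm1_{E_Q}$ almost everywhere, where $|E_Q|^{1/2}\le3\,\ell(Q^\circ)$ by \eqref{iso}. Corollary \ref{global} and Proposition \ref{local} now yield
\[
\|B(\Omega)\|_1\le\|B(\Omega')\|_1+2\sum_Q\|1_{E_Q}P^+\|_1\le CN(\Omega')+C\sum_Q\ell(Q^\circ)\le C|\partial^+\Omega|\,.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

Let $p\coloneqq\min\{2\alpha,1\}$ and $\Omega\coloneqq L\Lambda$. The function $h_\alpha$ is H\"older continuous on $[0,1]$ with exponent $p/2$. Since it vanishes at $0$ and $1$,
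\begin{equation}\label{h bound}
0\le h_\alpha(t)\le C\big(t(1-t)\big)^{p/2}\,.
\end{equation}

We begin with \eqref{bound} and reduce it to the off-diagonal block, as in \cite{LSS14,LSS20}. The operator $A\coloneqq1_\Omega P^+1_\Omega$ satisfies $A-A^2=B(\Omega)B(\Omega)^*$, so \eqref{h bound} gives
\[
S_\alpha^+(\Omega)\le C\|B(\Omega)\|_p^p\,.
\]
A curve of length $\ell$ splits into at most $\ell+1$ arcs of length at most one, and each such arc meets at most nine cells. Thus $N(\Omega)\le9(L|\partial^+\Lambda|+J)$, and Corollary \ref{global} gives
\[
S_\alpha^+(L\Lambda)\le C\big(L|\partial^+\Lambda|+J\big)\,,\qquad L>0\,.
\]
This proves \eqref{bound} for $L\ge J/|\partial^+\Lambda|$. If $\alpha\ge1/2$, then $p=1$, and Corollary \ref{trace norm} gives \eqref{bound} for all $L>0$.

Now suppose that $\Lambda$ has distance $d>0$ from the edge, and let $L\ge1$. Denote by $\lambda_1^{(+)}\ge\lambda_2^{(+)}\ge\dots\ge0$ the eigenvalues of $1_\Omega P^{(+)}1_\Omega$. The min--max principle and Proposition \ref{compare} give $|\lambda_n^+-\lambda_n|\le\varepsilon\coloneqq7\e^{-\delta dL/10}$ for all $n$. Also $|\lambda_n^+-\lambda_n|\le\max\{\lambda_n^+,\lambda_n\}$. By H\"older continuity,
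\[
|h_\alpha(\lambda_n^+)-h_\alpha(\lambda_n)|\le C|\lambda_n^+-\lambda_n|^{p/2}\le C\varepsilon^{p/4}\big((\lambda_n^+)^{p/4}+\lambda_n^{p/4}\big)\,.
\]
The set $\Omega$ is covered by $C_\Lambda L^2$ cells, so Proposition \ref{local} and \eqref{Schatten} give
\[
\sum_n\big(\lambda_n^{(+)}\big)^{p/4}=\|1_\Omega P^{(+)}\|_{p/2}^{p/2}\le C_\Lambda L^2\,.
\]
Hence $|S_\alpha^+(L\Lambda)-S_\alpha(L\Lambda)|\le C_\Lambda L^2\e^{-cdL}$, and \eqref{asymptotics} follows from \eqref{plane}.\qed

\section{Small regions and an open question}

For $\alpha<1/2$, the restriction on $L$ in Theorem \ref{main} cannot be dropped.

\begin{prop}\label{counter}
Let $\alpha<1/2$. There is a point $z\in G$ such that the open discs $D_r$ with centre $z$ and radius $r$ satisfy $S_\alpha^+(D_r)/|\partial^+D_r|\to\infty$ as $r\downarrow0$.
\end{prop}

\begin{proof}
The spectrum of $H^+$ starts at $1<\mu$, see \cite{BP}, so the range of $P^+$ contains a unit vector $u$. Let $z$ be a Lebesgue point of $|u|^2$ in the interior of a cell, with $u(z)\ne0$. The largest eigenvalue of $1_{D_r}P^+1_{D_r}$ is $\|1_{D_r}P^+\|^2$. For small $r$ it is at least $\|1_{D_r}u\|^2\ge|u(z)|^2r^2$, and it is at most $Cr^2$ by Proposition \ref{local}. Since $h_\alpha(t)\ge ct^\alpha$ near $0$, we get $S_\alpha^+(D_r)\ge c\,|u(z)|^{2\alpha}r^{2\alpha}$, whereas $|\partial^+D_r|=2\pi r$.
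\end{proof}

Pfeiffer and Spitzer suggest in \cite[Remarks 2.2(iii)]{PS} that \eqref{asymptotics}, with $|\partial^+\Lambda|$ in place of $|\partial\Lambda|$, may also hold for regions that touch the edge. We do not settle this here. The computations in \cite{ES,RBW} indicate that the edge states then contribute only a term of order $\ln L$.

\appendix

\section{The area law on the full plane}\label{app}

We prove \eqref{plane} by dominated convergence. The result is that of \cite{CE,LSS20}; for smooth test functions see also Oldfield's two-term Szeg\H o theorem \cite{Old}. The use of Jensen's inequality in (c) below is the usual Berezin--Lieb argument.

By \eqref{kernel}, the coherent states $\phi_z\coloneqq\sqrt{2\pi}\,P(\cdot,z)$ are unit vectors in the range of $P$, with
\[
|\phi_z(x)|^2=\frac1{2\pi}\e^{-|x-z|^2/2}\,,\qquad\int_{\R^2}\frac{\dd z}{2\pi}\,|\phi_z\rangle\langle\phi_z|=P\,.
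\]
For measurable $E\subset\R^2$ put $F(z,E)\coloneqq\langle\phi_z,h_\alpha(P1_EP)\phi_z\rangle\ge0$. For bounded $\Omega$, the operators $1_\Omega P1_\Omega$ and $P1_\Omega P$ have the same non-zero eigenvalues. Hence
\begin{equation}\label{density}
S_\alpha(\Omega)=\int_{\R^2}\frac{\dd z}{2\pi}\,F(z,\Omega)\,.
\end{equation}
We need four properties of $F$.

\smallskip
(a) \emph{$F(\rho z,\rho E)=F(z,E)$ for every orientation-preserving Euclidean motion $\rho$.} By \eqref{kernel}, there is a real function $\vartheta$ with $P(\rho x,\rho y)=\e^{\ii\vartheta(x)}P(x,y)\e^{-\ii\vartheta(y)}$. So the unitary map $u\mapsto\e^{-\ii\vartheta}\,u\circ\rho$ commutes with $P$. It turns $1_{\rho E}$ into $1_E$ and $\phi_{\rho z}$ into $\e^{-\ii\vartheta(z)}\phi_z$.

\smallskip
(b) \emph{If $1_{E_n}\to1_E$ almost everywhere, then $F(z,E_n)\to F(z,E)$.} Indeed, $P1_{E_n}P\to P1_EP$ strongly, and $h_\alpha$ is a uniform limit of polynomials on $[0,1]$.

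\smallskip
(c) \emph{$F(z,E)\le C\exp\big(-c\dist(z,\partial E)^2\big)$.} The spectral measure of $P1_EP$ in the state $\phi_z$ has mean $m\coloneqq\int_E\dd x\,|\phi_z(x)|^2$. The right-hand side of \eqref{h bound} is concave, so Jensen's inequality gives $F(z,E)\le C(m(1-m))^{p/2}$. One of the numbers $m$ and $1-m$ is at most $\exp(-\dist(z,\partial E)^2/2)$.

\smallskip
(d) \emph{$\int_\R\frac{\dd\xi}{2\pi}\,F((\xi,0),G)=\mathsf M_0(h_\alpha)$.} Let $\varphi_k(s)\coloneqq\pi^{-1/4}\e^{-(s-k)^2/2}$. Then
\[
(Vf)(x)\coloneqq(2\pi)^{-1/2}\int_\R\dd k\,\e^{\ii kx_2}\varphi_k(x_1)f(k)
\]
defines an isometry $V\colon\Lp^2(\R)\to\Lp^2(\R^2)$. A Gaussian integral shows that $VV^*=P$ and that $\phi_{(\xi,0)}=Vf$ for $f(k)=\varphi_k(\xi)$. The operator $V^*1_GV$ is multiplication by $\int_0^\infty\dd s\,\varphi_k(s)^2=\lambda(-k)$. Thus $F((\xi,0),G)=\int_\R\dd k\,h_\alpha(\lambda(-k))\varphi_k(\xi)^2$, and we integrate over $\xi$.

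\smallskip
Let $n$, $\kappa$ and $\sigma$ be the inner unit normal, the curvature and the arc length of $\partial\Lambda$, and fix a small $r>0$. Every point at distance less than $rL$ from $L\partial\Lambda$ is uniquely of the form $z=Ly+\xi n(y)$ with $y\in\partial\Lambda$ and $|\xi|<rL$. This distance equals $|\xi|$, and $\dd z=(L-\kappa(y)\xi)\,\dd\xi\,\dd\sigma(y)$. By (c), all other points contribute $o(1)$ to \eqref{density} for $\Omega=L\Lambda$. Using (a), we get
\[
\frac{S_\alpha(L\Lambda)}L=\int_{\partial\Lambda}\dd\sigma(y)\int_{-rL}^{rL}\frac{\dd\xi}{2\pi}\,\Big(1-\frac{\kappa(y)\xi}L\Big)F\big(\xi n(y),L(\Lambda-y)\big)+o(1)\,.
\]
By (c), the integrand is at most $C_\Lambda\e^{-c\xi^2}$. As $L\to\infty$, the indicator function of $L(\Lambda-y)$ converges almost everywhere to that of the half-plane $\{x:x\cdot n(y)>0\}$. By (b) and (a), the integrand therefore tends to $F((\xi,0),G)$. Dominated convergence and (d) give \eqref{plane}.\qed

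\end{document}
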